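\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=purple,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Lo}{\mathsf{L}}
\newcommand{\BPL}{\mathsf{BPL}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\SAC}{\mathsf{SAC}}
\newcommand{\LogCFL}{\mathsf{LogCFL}}
\newcommand{\LogDCFL}{\mathsf{LogDCFL}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ptr}{\operatorname{ptr}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{Deterministic Logspace Simulation of Probabilistic Recursion\\ and Nonlinear Averaging Circuits}
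\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that averaging circuits of depth $O(\log n)$ can be evaluated to inverse-polynomial error in deterministic logspace. A gate of such a circuit is a weighted average of polynomially many terms, each a Lipschitz function of constantly many earlier gates. The proof uses OpenAI's theorem $\Lo=\BPL$ as a black box. Applying that theorem layer by layer would only give space $O(\log^2 n)$.

It follows that two models beyond $\BPL$ decide exactly the languages in $\Lo$:
\begin{itemize}
\item Probabilistic divide-and-conquer machines. These are logspace processes that split a polynomial time allowance among recursive subproblems with constant-size answers. The recursion may have polynomial depth.
\item Public-coin interactive proofs with a polynomial-time logspace verifier, in which the prover sends $O(\log n)$ bits over any number of rounds.
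\end{itemize}
The first model is a restricted probabilistic stack machine, for which the previous bound was the $\AC^1$ simulation of Cheng, Huang and Wu. We also show that constant-factor estimates of the gates of a $\#\SAC^1$ circuit can be refined to inverse-polynomial relative error in logspace. We do not derandomize unrestricted probabilistic stack machines.
\end{abstract}

\section{Introduction}

Borodin, Cook and Pippenger~\cite{BCP83} placed probabilistic logspace in $\mathsf{NC}^2$. Cheng and Wang~\cite{CW24} improved this to logspace-uniform $\AC^1$, and OpenAI~\cite{Ope26} has since announced that $\Lo=\BPL$. We ask which models beyond $\BPL$ also collapse to $\Lo$.

One such model adds recursion. A probabilistic auxiliary pushdown machine (AuxPDM) is a polynomial-time logspace machine with a stack and read-once coins~\cite{MO98}. Cheng, Huang and Wu~\cite{CHW26a} simulate these machines in $\AC^1$, as a consequence of their multiplicative approximation of $\#\SAC^1$ functions. Cheng and Wu~\cite{CW26} simulate them in $\mathsf{SC}^2$ when the times of the stack operations do not depend on the coins. Both results give space $O(\log^2 n)$. A second model from these papers, which revisits each random bit constantly often, has since been reduced to $\BPL$~\cite{CHW26b}.

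With $O(\log n)$-bit return values, deterministic recursion already captures $\LogDCFL$~\cite{DR00}, which is not known to equal $\Lo$. To isolate the cost of randomness we keep the return values short.

\begin{definition}[Divide-and-Conquer Machine]\label{def:dc}
The machine has a fixed finite answer alphabet $\Sigma$ and runs \emph{processes}, starting from one logspace-computable configuration. A configuration $v$ has $O(\log n)$ bits and includes an \emph{allowance} $b(v)\in\{1,\dots,T\}$, where $T=\poly(n)$. In each step a process tosses a fresh fair coin. A logspace routine reads the input, $v$ and the coin, decides whether to add one to a shared write-only counter, and selects an action.
\begin{itemize}
\item \textbf{Halt} with an answer $\sigma\in\Sigma$.
\item \textbf{Move} to a configuration $u$ with $b(u)<b(v)$.
\item \textbf{Fork} into independent processes $u,w$ with $b(u)+b(w)<b(v)$, and answer $\varphi(\sigma_u,\sigma_w)$. The routine also selects $\varphi:\Sigma^2\to\Sigma$.
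\item \textbf{Call} a process $u$ and, on receiving its answer $\sigma$, continue from a configuration $w_\sigma$. Here $b(u)+b(w_\sigma)<b(v)$ and $b(w_\sigma)\le b(v)/2$ for every $\sigma$.
\end{itemize}
An action that breaks its inequalities is replaced by a halt. The \emph{outcome} is the answer of the initial process together with the final counter value. Acceptance is a logspace predicate of the input and the outcome.
\end{definition}

A run takes at most $T$ steps in total, so a probabilistic AuxPDM can simulate it. Without forks and calls the model is $\BPL$. It includes random derivations in a stochastic grammar with polynomially many nonterminals and declared size bounds, tested against a fixed regular language. It also includes every recursion of depth $O(\log n)$ whose activations are probabilistic logspace computations making constantly many adaptive calls with constant-size answers. For this, give the callee and the continuation a quarter of the allowance each.

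Even a balanced recursion of this kind has $\log n$ pending configurations. They occupy $\log^2 n$ bits and cannot be recomputed, because the coins that produced them are gone.

Another way to go beyond $\BPL$ is to add players.

\begin{definition}[Laconic Logspace Game]
This is a polynomial-time logspace machine whose non-halting states have two successors, chosen by a fair coin, by a maximizing player, or by a minimizing player. The players see the entire past and make $O(\log n)$ choices in total on every run. The \emph{value} is the acceptance probability under optimal play.
\end{definition}

The time-bounded analogue for one player was studied by Goldreich and H{\aa}stad~\cite{GH98}. Without the bound on choices, one player suffices to capture $\mathsf P$~\cite{GKR15}. Both of our models reduce to the following one.

\begin{definition}[Averaging Circuit]\label{def:avg}
Fix constants $c,\Lambda\ge1$. The circuit has layers $V_0,\dots,V_K$ of gates. A gate $v\in V_0$ carries a number $\val(v)\in[-\Lambda,\Lambda]$. A gate $v\in V_k$ with $k\ge1$ has a list $E(v)$ of \emph{terms}. A term $e$ has a weight $p(e)\ge0$, children $u_1(e),\dots,u_c(e)\in V_{k-1}$, and a $\Lambda$-Lipschitz function $f_e:\R^c\to[-\Lambda,\Lambda]$. The weights of a gate sum to one, and
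\begin{equation}\label{eq:gate}
\val(v)=\sum_{e\in E(v)}p(e)\,f_e\bigl(\val(u_1(e)),\dots,\val(u_c(e))\bigr).
\end{equation}
The \emph{depth} is $K$. The \emph{size} is the number of gates and terms.
\end{definition}

\subsection{Our Results}

Throughout, $a>0$ is an arbitrary constant. A circuit is \emph{explicit} if it has polynomial size and its wiring and numerical data are available in logspace (Section~\ref{sec:explicit}).

\paragraph{Approximating averaging circuits.}

\begin{theorem}[Logspace Approximation of Averaging Circuits]\label{thm:main}
The gate values of an explicit averaging circuit of depth $O(\log n)$ can be approximated to additive error $n^{-a}$ in deterministic space $O(\log n)$.
\end{theorem}

\paragraph{Simulating probabilistic recursion.}

\begin{theorem}[Logspace Simulation of Divide-and-Conquer Machines]\label{thm:dc}
For every divide-and-conquer machine, the probability of each outcome and the acceptance probability can be approximated to additive error $n^{-a}$ in deterministic space $O(\log n)$. In particular, the languages that these machines decide with bounded error are exactly those in $\Lo$.
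\end{theorem}

For machines without calls, the allowances can be dropped at the price of a larger class.

\begin{corollary}\label{cor:unmetered}
Suppose a machine only halts, moves and forks, has no allowances, and takes polynomially many steps in total on every run. If it decides a language with bounded error, then that language is in $\LogCFL$.
\end{corollary}

\paragraph{Simulating interaction.}

\begin{theorem}[Laconic Games]\label{thm:games}
The value of a laconic logspace game can be approximated to additive error $n^{-a}$ in deterministic space $O(\log n)$. In particular, a language is in $\Lo$ if it has a public-coin proof system with a polynomial-time logspace verifier in which the prover sends $O(\log n)$ bits in total.
\end{theorem}

\paragraph{Error reduction for $\#\SAC^1$.}
A $\#\SAC^1$ circuit has polynomial size, logarithmic depth, Boolean literals and constants at its inputs, unbounded fan-in additions and binary multiplications over $\mathbb N$. Write $F(v)$ for the value of its gate $v$.

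\begin{theorem}[Logspace Error Reduction]\label{thm:sac}
Fix $B\ge1$ and a logspace-uniform $\#\SAC^1$ family. Suppose the input comes with a table that marks the gates with $F(v)=0$ and gives, for every other gate, an integer $\ell(v)$ with $1/B\le F(v)/2^{\ell(v)}\le B$. Then every gate can be approximated within a factor $1\pm n^{-a}$, in floating point, in deterministic space $O(\log n)$.
\end{theorem}

\paragraph{About $\Lo=\BPL$.}
All our results use the preprint~\cite{Ope26}, and only through the statement recorded in Theorem~\ref{thm:openai}. Independently of that preprint, our proofs are logspace reductions to estimating acceptance probabilities of ordinary probabilistic logspace machines. Corollary~\ref{cor:unmetered} uses a $\LogCFL$ oracle in addition.

\paragraph{What remains open.}
We do not prove that all bounded-error AuxPDMs can be simulated in $\LogDCFL$. Our argument needs short answers, and it needs the halving condition on calls. Our errors are also only inverse-polynomial, whereas those of~\cite{CHW26a} are inverse-quasipolynomial.

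\subsection{Technical Overview}

\paragraph{Tracking an average.}
Give each gate many copies, each responsible for one term. Repeated averaging along a constant-degree expander brings all copies close to the value of the gate, but this takes $\log n$ rounds per layer. We instead run all layers at once. In each round a copy averages with its neighbors and adds the \emph{change} in its own term since the last round. Averaging preserves the mean, so the mean of the copies always equals the mean of the current terms. Each layer then lags its predecessor by only constantly many rounds.

\paragraph{Choosing the number of copies.}
The errors are controlled only on average over copies, so no copy may be read by many others. We make the number of copies of a gate proportional to its expected number of visits by random walks down the circuit. This is a linear problem, which $\Lo=\BPL$ solves.

\paragraph{Evaluating in logarithmic space.}
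The result is a bounded fan-in circuit of depth $O(\log n)$ over the reals. We evaluate it one signed digit at a time, fetching the least significant digits of the children first. A call that has stored many digits is then waiting for a much earlier digit, and the total space telescopes.

\paragraph{Reducing the depth of a recursion.}
Following the callee at each call and the larger child at each fork gives a Markov chain that does not depend on any answer. We cut this chain where half of the allowance has been spent. The location of the cut has a distribution that $\Lo=\BPL$ computes, and this supplies the weights of an averaging circuit.

\paragraph{Sources of the ideas.}
Running computations of different precisions in parallel is the theme of~\cite{CW24,CHW26a}. The tracking rule is dynamic average consensus~\cite{ZM10} and is related to multilevel Monte Carlo~\cite{Gil08}. Signed digits with bounded delay come from on-line arithmetic~\cite{TE77}, and the cutting step follows~\cite{VSBR83}. The first three steps also have counterparts inside~\cite{Ope26}, which copies popular vertices, averages differences of consecutive estimates, and requests single digits with telescoping space. There they serve one particular hierarchy of matrices. Our contribution is the theorem for arbitrary Lipschitz circuits and its consequences. Its proof is short because the copies can now be sized in advance.

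\section{Preliminaries}

\paragraph{Some notations.}
The input length is $n\ge2$, and logarithms are base two. Hidden constants may depend on the machine and on $c,\Lambda,a,B$. Lipschitz constants refer to the maximum norm on the arguments. To \emph{clip} a real number to an interval is to replace it by the nearest point of the interval. We freely compose constantly many logspace computations.

\subsection{Explicit Numbers and Circuits}\label{sec:explicit}

A family of reals, indexed by the input and an $O(\log n)$-bit string, is \emph{explicit} if for every constant $a$ a deterministic logspace algorithm approximates each member to within $n^{-a}$. A family of functions is explicit if, for every constant $a$, its values at dyadic arguments of at most $a\log n$ bits are explicit. The algorithms are deterministic, so repeated requests receive the same answer.

An averaging circuit is explicit if it has polynomial size, its gates, terms and children can be listed in logspace from the input, and its bottom values, weights and functions are explicit. Theorem~\ref{thm:main} thus says that its gate values are explicit.

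\subsection{Random Walks and Expanders}

\begin{theorem}[{\cite[Theorem 1.2]{Ope26}}]\label{thm:openai}
Fix a randomized machine with polynomial worst-case running time and $O(\log n)$ work space. Given an input and $1^q$, its acceptance probability can be approximated to within $2^{-q}$ in deterministic space $O(\log n+q)$.
\end{theorem}

\begin{theorem}[{\cite{GG81}; see~\cite[Theorem 8.2]{HLW06}}]\label{thm:gg}
For every $s\ge1$ there is an $8$-regular undirected multigraph on $\mathbb Z_s^2$, with neighbors given by fixed affine maps, whose normalized adjacency matrix has norm at most $5\sqrt2/8$ on vectors of sum zero.
\end{theorem}

The twelfth power of this graph has constant degree and norm at most $(25/32)^6<1/4$ on such vectors.

\subsection{Real Circuits of Bounded Fan-In}

We prove the following lemma in Section~\ref{sec:numerical}.

\begin{lemma}\label{lem:digits}
Fix constants $r,\Lambda'\ge1$. Consider an acyclic circuit of depth $O(\log n)$ whose nodes have $O(\log n)$-bit names. Suppose that its sources carry explicit numbers, and that every other node applies an explicit $\Lambda'$-Lipschitz function to at most $r$ children. Suppose also that the wiring is computable in logspace and that all node values have magnitude at most $\poly(n)$. Then the node values are explicit.
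\end{lemma}

\section{Logspace Approximation of Averaging Circuits}

We prove Theorem~\ref{thm:main}. Fix an explicit averaging circuit of size at most $S=\poly(n)$ and depth $K=O(\log n)$. By adding ignored children we may assume that $c$ is a power of two.

\subsection{Uniform Weights and Copies}

\begin{lemma}\label{lem:uniform}
For every constant $a$ there is a power of four $M=\poly(n)$ with the following property. There is an explicit averaging circuit on the same gates, with values within $n^{-a}$ of the original ones, in which every gate outside $V_0$ has exactly $M$ terms of weight $1/M$.
\end{lemma}

\begin{proof}
Compute $\tilde p(e)$ within $1/M$ of $p(e)$, and repeat the term $e$ exactly $n_e=\max\{0,\lfloor M\tilde p(e)\rfloor-1\}$ times. Then $Mp(e)-3\le n_e\le Mp(e)$. At most $3S$ places remain at each gate, and we fill them with its first term. The weights of a gate have changed by at most $6S/M$ in $\ell_1$ norm.

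Let $\delta_k$ be the largest change of a value in layer $k$. Then $\delta_0=0$ and $\delta_k\le\Lambda\delta_{k-1}+6S\Lambda/M$. Hence $\delta_k\le6SK\Lambda^K/M$. Since $\Lambda^K=\poly(n)$, a polynomial $M$ suffices.
\end{proof}

From now on we work with this circuit and index the terms of each gate by $e\in[M]$. It has at most $S$ gates. Given integers $m(v)$, define the \emph{copies} of a gate and of a layer by
\[
\Omega(v)=\{v\}\times[m(v)]\times[M],\qquad \Omega_k=\bigcup_{v\in V_k}\Omega(v).
\]

\begin{lemma}\label{lem:copies}
One can compute in logspace powers of four $m(v)\le12S$, and pointers
\[
\ptr_i(\omega)\in\Omega(u_i(e))\qquad\text{for }\omega=(v,j,e)\in\Omega_k,\ k\ge1,\ i\in[c],
\]
such that every copy equals $\ptr_i(\omega)$ for at most $12c$ pairs $(\omega,i)$.
\end{lemma}

\begin{proof}
Consider the walk that moves from a gate to the child $u_i(e)$, for uniform $e\in[M]$ and $i\in[c]$, and stops in $V_0$. Let $P(v,u)$ be its transition probability. Put
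\[
\mu(u)=\sum_{v}\Pr[\text{the walk started at }v\text{ visits }u],
\]
where $v$ ranges over all gates, including $u$. Then $1\le\mu(u)\le S$ and
\begin{equation}\label{eq:flow}
\mu(u)=1+\sum_v\mu(v)P(v,u).
\end{equation}
A logspace machine with fair coins can run the walk. By Theorem~\ref{thm:openai} we can therefore compute $\tilde\mu(u)$ within $1$ of $\mu(u)$. Let $m(u)$ be the least power of four that is at least $\tilde\mu(u)+1$. Since $\mu(u)\le\tilde\mu(u)+1\le3\mu(u)$, we have $\mu(u)\le m(u)\le12\mu(u)$.

By \eqref{eq:flow}, the number of pairs $(\omega,i)$ that must point into $\Omega(u)$ is
\[
\sum_v m(v)\,cM\,P(v,u)\le12cM\mu(u)\le12c\,|\Omega(u)|.
\]
List these pairs lexicographically and assign them to the elements of $\Omega(u)$ in cyclic order. The position of a pair in the list is found by counting, in logspace.
\end{proof}

\subsection{Recursive Approximation and Error Analysis}

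Each $|\Omega(v)|$ is a perfect square, so we can place on $\Omega(v)$ the twelfth power of the graph from Theorem~\ref{thm:gg}. Let $W$ be the operator on $\R^{\Omega_k}$ that averages over neighbors in these graphs. Let $A$ be the orthogonal projection that replaces the entries on each $\Omega(v)$ by their mean. In this section $\|\cdot\|$ is the Euclidean norm or its operator norm. We have
\begin{equation}\label{eq:WA}
AW=WA=A,\qquad \|W-A\|\le1/4.
\end{equation}

\paragraph{Construction.}
We define vectors $z_k^\tau\in\R^{\Omega_k}$ for all rounds $\tau\ge0$. In layer zero, $z_0^\tau$ equals $\val(v)$ on $\Omega(v)$. For $k\ge1$ and $\omega=(v,j,e)\in\Omega_k$, put
\begin{equation}\label{eq:g}
g_k^\tau(\omega)=f_e\bigl(z_{k-1}^\tau(\ptr_1(\omega)),\dots,z_{k-1}^\tau(\ptr_c(\omega))\bigr).
\end{equation}
Then set
\begin{equation}\label{eq:z}
z_k^0=g_k^0,\qquad z_k^\tau=Wz_k^{\tau-1}+g_k^\tau-g_k^{\tau-1}\quad(\tau\ge1).
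\end{equation}

\paragraph{Correctness.}
Let $z_k^*$ equal $\val(v)$ on each $\Omega(v)$. Put $N=12S^2M$, which bounds every $|\Omega_k|$, and put $\Gamma=\Lambda\sqrt{12c}$.

\begin{lemma}\label{lem:track}
For all $0\le k\le K$ and $\tau\ge0$,
\[
\|z_k^\tau-z_k^*\|\le(7\Gamma)^k\sqrt N\,2^{-\tau}.
\]
\end{lemma}

\begin{proof}
The error is zero for $k=0$. Let $k\ge1$, assume the claim for $k-1$, and write $R=(7\Gamma)^{k-1}\sqrt N$. Define $g_k^*$ by \eqref{eq:g} with $z_{k-1}^*$ in place of $z_{k-1}^\tau$. Every term occurs equally often among the copies of its gate, so \eqref{eq:gate} gives $Ag_k^*=z_k^*$.

By the Lipschitz condition and Lemma~\ref{lem:copies},
\[
\|g_k^\tau-g_k^*\|^2
\le\Lambda^2\sum_{\omega\in\Omega_k}\sum_{i=1}^c\bigl|(z_{k-1}^\tau-z_{k-1}^*)(\ptr_i(\omega))\bigr|^2
\le\Gamma^2\|z_{k-1}^\tau-z_{k-1}^*\|^2.
\]
Hence
\begin{equation}\label{eq:gerr}
\|g_k^\tau-g_k^*\|\le\Gamma R\,2^{-\tau},\qquad
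\|g_k^\tau-g_k^{\tau-1}\|\le3\Gamma R\,2^{-\tau}\quad(\tau\ge1).
\end{equation}

Apply $A$ to \eqref{eq:z}. By \eqref{eq:WA} and induction on $\tau$, we obtain $Az_k^\tau=Ag_k^\tau$. With $w^\tau=(I-A)z_k^\tau$, this gives
\begin{equation}\label{eq:split}
z_k^\tau-z_k^*=A(g_k^\tau-g_k^*)+w^\tau.
\end{equation}
Applying $I-A$ to \eqref{eq:z} instead gives
\[
w^\tau=(W-A)w^{\tau-1}+(I-A)(g_k^\tau-g_k^{\tau-1}).
\]
We claim that $\|w^\tau\|\le6\Gamma R\,2^{-\tau}$. For $\tau=0$ we have $\|w^0\|\le\|g_k^0\|\le\Lambda\sqrt N\le\Gamma R$. For $\tau\ge1$, induction together with \eqref{eq:WA} and \eqref{eq:gerr} gives
\[
\|w^\tau\|\le\tfrac14\cdot6\Gamma R\,2^{-(\tau-1)}+3\Gamma R\,2^{-\tau}=6\Gamma R\,2^{-\tau}.
\]
Substituting this bound and \eqref{eq:gerr} into \eqref{eq:split} yields $\|z_k^\tau-z_k^*\|\le7\Gamma R\,2^{-\tau}$.
\end{proof}

\subsection{Depth and Space}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
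Take $\tau_0=O(\log n)$ with $(7\Gamma)^K\sqrt N\,2^{-\tau_0}\le n^{-a}$. By Lemma~\ref{lem:track}, $z_k^{\tau_0}(\omega)$ is within $n^{-a}$ of $\val(v)$ for every $v\in V_k$ and every $\omega\in\Omega(v)$.

Regard \eqref{eq:g} and \eqref{eq:z}, for $\tau\le\tau_0$, as a circuit with nodes $g_k^\tau(\omega)$ and $z_k^\tau(\omega)$. Its names have $O(\log n)$ bits, its fan-in is constant, and its wiring is computable in logspace by Lemma~\ref{lem:copies}. The $g$-nodes are $\Lambda$-Lipschitz and the $z$-nodes are $3$-Lipschitz. Induction on $\tau$ bounds all values by $(2\tau_0+1)\Lambda$.

Give $z_k^\tau(\omega)$ the height $2k+\tau$ and $g_k^\tau(\omega)$ the height $2k+\tau-1$. Children have smaller height than their parent, so the depth is at most $2K+\tau_0=O(\log n)$. Lemma~\ref{lem:digits} now approximates $z_k^{\tau_0}(\omega)$ to within $n^{-a}$ in logspace. Including Lemma~\ref{lem:uniform}, the total error is at most $3n^{-a}$, and $a$ was arbitrary.
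\end{proof}

The applications use the following unlayered form.

\begin{corollary}\label{cor:system}
Consider an explicit system of equations \eqref{eq:gate}, one for each gate, with the data of Definition~\ref{def:avg} but no layers. Suppose the gates have ranks in $\{0,\dots,K\}$, where $K=O(\log n)$, and each function of a gate depends only on children of smaller rank. Then the system has a unique solution, and it is explicit.
\end{corollary}

\begin{proof}
Existence and uniqueness follow by induction on the rank. Put a copy of every gate in each of the layers $0,\dots,K+1$. Layer zero holds zeros, and each later layer applies the equations to the preceding one. A gate of rank $k$ has its correct value from layer $k+1$ on. Apply Theorem~\ref{thm:main}. The ranks need not be computed.
\end{proof}

\section{Logspace Simulation of Divide-and-Conquer Machines}

Fix a machine and an input. We may assume that $T$ is a power of two. Let $V$ be the set of all binary strings of a suitable length $O(\log n)$. One of them is reserved for a sink $\bot$ with $b(\bot)=0$. The others are configurations, where a malformed string has allowance one and halts. In this section, $\|\cdot\|$ is the $\ell_1$ norm on $\mathbb C^\Sigma$ or its operator norm, which is the largest $\ell_1$ norm of a column.

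\subsection{The Linear Form of One Step}

Fix a $(T+1)$-th root of unity $\zeta$. For a run started at $v\ne\bot$, define $X(v)\in\mathbb C^\Sigma$ by
\[
X(v)_\sigma=\E\bigl[\zeta^{\text{count}}\cdot\mathbf 1[\text{the answer is }\sigma]\bigr],
\]
where the count is the number of increments made during that run. Then $\|X(v)\|\le1$. Write $\mathbf e_\sigma$ for the standard basis vectors, and put $X(\bot)=\mathbf e_{\sigma_0}$ for a fixed $\sigma_0\in\Sigma$.

Each $v\ne\bot$ and each coin value determine a \emph{rule} $r$. It has a source $s(r)=v$, a \emph{main child} $u(r)$, at most $|\Sigma|$ \emph{side children}, and a matrix $L_r$. Let $\kappa\in\{0,1\}$ be the increment made in this step.
\begin{itemize}
\item For a halt with answer $\sigma$, the main child is $\bot$ and every column of $L_r$ is $\zeta^\kappa\mathbf e_\sigma$.
\item For a move to $u$, the main child is $u$ and $L_r=\zeta^\kappa I$.
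\item For a fork, order the children so that $b(u)\ge b(w)$, swapping the arguments of $\varphi$ if necessary. The main child is $u$ and the side child is $w$. Column $\alpha$ of $L_r$ is $\zeta^\kappa\sum_\beta X(w)_\beta\,\mathbf e_{\varphi(\alpha,\beta)}$.
\item For a call, the main child is $u$ and the side children are the $w_\sigma$. Column $\sigma$ of $L_r$ is $\zeta^\kappa X(w_\sigma)$.
\end{itemize}
Different processes use independent coins, so $X(v)$ is the mean of $L_rX(u(r))$ over the two rules of $v$. In all cases $\|L_r\|\le1$ and $b(u(r))<b(s(r))$. Every side child $w$ satisfies
\begin{equation}\label{eq:side}
b(w)<b(s(r))-b(u(r)),\qquad b(w)\le b(s(r))/2.
\end{equation}

\subsection{A Random Spine}

We will condition on the chain of main children visiting a given configuration. We first make all such events reasonably likely.

Put $\eta=1/(2T)$. Give each of the two rules of $v$ the probability $q(r)=(1-\eta)/2$ and the matrix $H_r=L_r/(1-\eta)$. For every $y\in V$, add a dummy rule with source $v$, probability $q(r)=\eta/|V|$, matrix $H_r=0$, and no side children. Its main child is $y$ if $b(y)<b(v)$, and $\bot$ otherwise. The probabilities at $v$ sum to one, and
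\begin{equation}\label{eq:onestep}
X(v)=\sum_{r:\,s(r)=v}q(r)H_rX(u(r)).
\end{equation}

The \emph{spine} is the Markov chain that picks a rule according to $q$ and moves to its main child. Allowances strictly decrease, so it reaches $\bot$ within $T$ steps. Call $(v,y)$ a \emph{pair} if $y=v$ or $b(y)<b(v)$. For a pair, define
\begin{align*}
h(v,y)&=\Pr[\text{the spine from }v\text{ visits }y],\\
G(v,y)&=\E\bigl[H_{r_1}H_{r_2}\cdots H_{r_j}\bigm|\text{the spine from }v\text{ visits }y\bigr],
\end{align*}
where $r_1,\dots,r_j$ are the rules used before the spine arrives at $y$. In particular $G(v,v)=I$.

\begin{lemma}\label{lem:spine}
The numbers $h(v,y)$ are explicit and at least $\eta/|V|$. Moreover, $\|G(v,y)\|\le2$, and $X(v)$ is column $\sigma_0$ of $G(v,\bot)$.
\end{lemma}

\begin{proof}
Choosing a main child requires no knowledge of $X$, and all probabilities are dyadic. A probabilistic logspace machine can therefore run the spine, and Theorem~\ref{thm:openai} shows that $h$ is explicit. The dummy rules give the lower bound. A product of at most $T$ matrices $H_r$ has norm at most $(1-\eta)^{-T}\le2$. Finally $h(v,\bot)=1$, and iterating \eqref{eq:onestep} gives $X(v)=G(v,\bot)X(\bot)$.
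\end{proof}

\subsection{Depth Reduction}

Let $(v,y)$ be a pair with \emph{gap} $\Delta=b(v)-b(y)\ge1$, and put $\theta=b(y)+\lfloor\Delta/2\rfloor$. Let $\mathcal R(v,y)$ be the set of rules $r$ whose source $s$ and main child $u$ satisfy the following: $(v,s)$ and $(u,y)$ are pairs, and $b(s)>\theta\ge b(u)$.

Since $b(v)>\theta\ge b(y)$, a spine from $v$ that visits $y$ uses exactly one rule of $\mathcal R(v,y)$. Condition on that rule. By the Markov property, the part from $v$ to $s$ and the part from $u$ to $y$ are independent, and each is a spine conditioned on visiting its endpoint. Therefore
\begin{equation}\label{eq:cut}
G(v,y)=\sum_{r\in\mathcal R(v,y)}\frac{h(v,s)\,q(r)\,h(u,y)}{h(v,y)}\;G(v,s)\,H_r\,G(u,y),
\end{equation}
where $s=s(r)$ and $u=u(r)$. The scalar weights are conditional probabilities and sum to one. By Lemma~\ref{lem:spine}, $H_r$ is an affine function of the matrices $G(w,\bot)$, where $w$ ranges over the side children of $r$.

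Let $\len(\Delta)$ be the binary length of $\Delta$, with $\len(0)=0$. Give the pairs $(v,v)$ rank zero. Give a pair with gap $\Delta\ge1$ the rank $2\len(\Delta)-1$ if $y=\bot$, and $2\len(\Delta)$ otherwise.

\begin{lemma}\label{lem:rank}
In \eqref{eq:cut}, the pairs $(v,s)$, $(u,y)$ and $(w,\bot)$ all have smaller rank than $(v,y)$.
\end{lemma}

\begin{proof}
The gap of $(v,s)$ is at most $b(v)-\theta-1\le\lfloor\Delta/2\rfloor$. The gap of $(u,y)$ is at most $\theta-b(y)=\lfloor\Delta/2\rfloor$. Both pairs thus have rank at most $2\len(\Delta)-2$.

If $y\ne\bot$, the first inequality in \eqref{eq:side} gives $b(w)<b(s)-b(u)\le\Delta$. So $(w,\bot)$ has rank at most $2\len(\Delta)-1$. If $y=\bot$, then $\Delta=b(v)\ge b(s)$, and the second inequality gives $b(w)\le\lfloor\Delta/2\rfloor$. So $(w,\bot)$ has rank at most $2\len(\Delta)-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dc}]
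Create a gate for the real part and a gate for the imaginary part of each entry of each $G(v,y)$. For $y=v$ these gates are constants. Otherwise their terms and weights are given by \eqref{eq:cut}.

The function of a term is a polynomial of degree at most three. Its number of variables and its coefficients are bounded in terms of $|\Sigma|$. Clip each argument to $[-2,2]$. This makes the function bounded and Lipschitz with constants depending only on $\Sigma$. By Lemma~\ref{lem:spine}, the true values still satisfy the equations.

The sets $\mathcal R(v,y)$ can be listed in logspace. The weights are explicit by Lemma~\ref{lem:spine}, since their denominators are at least $1/\poly(n)$. The functions are explicit because roots of unity can be computed to $O(\log n)$ bits in logspace. Ranks are at most $2\len(T)$, so Lemma~\ref{lem:rank} and Corollary~\ref{cor:system} show that $X(v)$ is explicit. This holds uniformly in $\zeta$, whose index can be appended to the input.

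Let $v_0$ be the initial configuration, and write $X_\zeta$ to show the dependence on $\zeta$. The count lies in $\{0,\dots,T\}$, so Fourier inversion gives
\[
\Pr[\text{answer }\sigma,\ \text{count }j]=\frac1{T+1}\sum_{\zeta^{T+1}=1}\zeta^{-j}X_\zeta(v_0)_\sigma .
\]
Thus the outcome probabilities are explicit. So is the acceptance probability, which is a sum of polynomially many of them. Comparing an approximation with $1/2$ decides a bounded-error language in $\Lo$. The converse containment is immediate.
\end{proof}

\subsection{Machines without Allowances}

\begin{proof}[Proof of Corollary~\ref{cor:unmetered}]
Let $T$ bound the total number of steps from the initial configuration. Let $b(v)$ be the supremum of the total number of steps over all runs from $v$. Every reachable $v$ has $b(v)\le T$. Its moves satisfy $b(u)<b(v)$, and its forks satisfy $b(u)+b(w)<b(v)$.

For $j\le T+1$, a nondeterministic AuxPDM can verify $b(v)\ge j$ in polynomial time. It guesses the coins, keeps pending processes on its stack, and counts up to $j$ steps. This predicate is therefore in $\LogCFL$~\cite{Sud78}. Hence the table of values $\min\{b(v),T\}$ is computable in logspace with a $\LogCFL$ oracle.

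With this table appended to the input, the machine becomes a divide-and-conquer machine with the same outcome distribution. By Theorem~\ref{thm:dc}, the language is in logspace relative to a $\LogCFL$ oracle. Since $\LogCFL$ is closed under complement~\cite{BCD89}, a nondeterministic AuxPDM can guess and verify every oracle answer.
\end{proof}

\section{Logspace Simulation of Laconic Games}

\begin{proof}[Proof of Theorem~\ref{thm:games}]
Add to each configuration a clock and the number of player choices that remain. A configuration rejects if its clock has run out, or if it asks for a choice when none remain. This does not change the value from the initial configuration.

Let $P(v,u)$ be the probability that $u$ is the first configuration reached from $v$ that does not toss a coin, allowing $u=v$. These numbers sum to one over $u$ and are explicit by Theorem~\ref{thm:openai}. By backward induction, the value from $v$ is
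\[
\val(v)=\sum_uP(v,u)\,f_u,
\]
where we sum over the non-random configurations $u$ with as many remaining choices as $v$. If $u$ halts, $f_u$ is the constant $0$ or $1$. Otherwise $f_u$ is the maximum or the minimum of the values of the two successors of $u$, clipped to $[0,1]$. These functions are $1$-Lipschitz. Rank each configuration by its number of remaining choices and apply Corollary~\ref{cor:system}.

A public-coin proof system is a game in which only the maximizing player moves, once for each bit it sends.
\end{proof}

\section{Error Reduction for Positive Arithmetic Circuits}

\begin{proof}[Proof of Theorem~\ref{thm:sac}]
Discard the gates marked zero. For every other gate put $y(v)=2^{\ell(v)}$ and $\val(v)=F(v)/y(v)\in[1/B,B]$. All $F(v)$ are at most $2^{\poly(n)}$, so each $\ell(v)$ has $O(\log n)$ bits.

For an input gate, $\val(v)=1/y(v)$ is a constant. For a multiplication gate with children $u,w$,
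\[
\val(v)=\frac{y(u)y(w)}{y(v)}\,\val(u)\val(w),\qquad\frac{y(u)y(w)}{y(v)}\le B^3.
\]
For an addition gate, let $Y=\sum_uy(u)$, summed over its nonzero children with multiplicity. Then
\[
\val(v)=\sum_u\frac{y(u)}Y\cdot\Bigl(\frac Y{y(v)}\,\val(u)\Bigr),\qquad\frac Y{y(v)}\le B^2.
\]
After clipping the arguments to $[0,B]$, these are equations of the form \eqref{eq:gate} with $c=2$ and a constant $\Lambda$. The ratios are explicit: subtract the largest exponent involved and discard negligible summands.

Rank the gates by their depth. Corollary~\ref{cor:system} gives a number $\tilde v$ within $n^{-a}/B$ of $\val(v)$. Then $\tilde v\,2^{\ell(v)}$ is within a factor $1\pm n^{-a}$ of $F(v)$.
\end{proof}

\section{Proof of the Numerical Lemma}\label{sec:numerical}

\begin{proof}[Proof of Lemma~\ref{lem:digits}]
Divide all values by a polynomially large power of two, and rescale the arguments and results of all functions accordingly. The Lipschitz constants are unchanged, and all values now lie in $[-1,1]$. By adding ignored repetitions of a child, assume that every non-source node has exactly $r$ children.

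Let $D=O(\log n)$ bound the depth, and let $2^{-t}$ be the required error after rescaling, so $t=O(\log n)$. Put $\lambda=\lceil\log(4\Lambda')\rceil$ and $J=t+\lambda D$. Fix deterministic logspace routines that approximate the sources, and the functions at $O(J)$-bit arguments, to within $2^{-J-2}$.

\smallskip\noindent\textit{(1) Digits.}
Let $\alpha$ be a node whose longest path to a source has length $d$. For $0\le j\le J-\lambda d$ we define an integer $Y_j(\alpha)$ with
\begin{equation}\label{eq:Y}
|2^{-j}Y_j(\alpha)-\val(\alpha)|\le2^{-j}.
\end{equation}
Set $Y_0(\alpha)=0$. For $j\ge1$, run the fixed routine for $\alpha$ on the arguments $2^{-j-\lambda}Y_{j+\lambda}(\beta)$, where $\beta$ ranges over its children. A source has no arguments. Multiply the result by $2^j$ and round to a nearest integer, rounding ties up. By induction, the error in \eqref{eq:Y} is at most
\[
\Lambda'2^{-j-\lambda}+2^{-j-2}+2^{-j-1}\le2^{-j}.
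\]
The \emph{digits} $d_j(\alpha)=Y_j(\alpha)-2Y_{j-1}(\alpha)$ lie in $\{-3,\dots,3\}$ by \eqref{eq:Y}. They satisfy $Y_j(\alpha)=\sum_{i=1}^j2^{j-i}d_i(\alpha)$.

\smallskip\noindent\textit{(2) The recursion.}
The digits of a source are computed directly. To compute $d_j(\alpha)$ at another node, go through $i=j+\lambda,\ j+\lambda-1,\ \dots,\ 1$ in this order. For each $i$, compute $d_i(\beta)$ recursively for each child $\beta$ in turn, and append it to the current frame. The full frame determines $Y_{j+\lambda}(\beta)$ and $Y_{j+\lambda-1}(\beta)$ for all children. From these compute $Y_j(\alpha)$, $Y_{j-1}(\alpha)$ and $d_j(\alpha)$. This last step makes no recursive call, so it can use one shared scratch area of $O(\log n)$ bits.

\smallskip\noindent\textit{(3) Space.}
A frame contains only its digits and a separator. If the frame for $d_j(\alpha)$ holds $m$ digits, then its pending call is for child number $1+(m\bmod r)$ and digit index $j+\lambda-\lfloor m/r\rfloor$. We can therefore recover the current node and index in the scratch area by scanning the frames from the initial request.

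Let $j_0\le t,\ j_1,\dots,j_k$ be the digit indices of the active calls, where $k\le D$. For $i<k$, frame $i$ holds at most $r(j_i+\lambda-j_{i+1}+1)$ digits. The last frame holds at most $r(j_k+\lambda)$. These bounds telescope to at most
\[
r\bigl(t+(D+1)(\lambda+1)\bigr)=O(\log n)
\]
digits in total. Computing $d_1,\dots,d_t$ of the requested node one after another gives $Y_t$, and \eqref{eq:Y} completes the proof.
\end{proof}

\end{document}
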